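\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=23 true cm, totalwidth=15 true cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corB}{Corollary B1}

\newcommand{\de}{\delta}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

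\title{Specializations of differential Galois groups\\ over towers of Picard-Vessiot extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng and Wibmer proved that a family of linear differential equations with rational function coefficients attains its generic differential Galois group on a Zariski dense set of parameters. We extend this to equations whose coefficients lie in any Liouvillian extension of any Picard-Vessiot extension of the rational function field. The coefficient field may vary with the parameters. We also treat Picard-Vessiot towers of arbitrary height, under a local condition on their simple factors.
\end{abstract}

\tableofcontents

\section{Introduction}

In a family of linear differential equations, the Galois group of a special member can be smaller than that of the generic member, and the locus where this happens need not be constructible. Over a small field of constants such as $\Qbar$, it is therefore not obvious that the generic group is attained at all.

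Let $k$ be an algebraically closed field of characteristic zero, $\B$ a finitely generated $k$-domain, $\X=\spec(\B)$ and $K$ an algebraic closure of the field of fractions of $\B$. Building on Hrushovski \cite[Section V]{Hru}, Feng and Wibmer \cite[Theorem 4.26]{FW} proved that a Picard-Vessiot ring over $K(x)$ specializes to a Picard-Vessiot ring over $k(x)$ at every point of an \emph{ad$\times$Jac-open} subset of $\X(k)$. Such subsets, recalled in Section \ref{sec:generic}, are Zariski dense. This theorem is the key to their proof of Matzat's conjecture. Their work has since been used for a Hilbert irreducibility theorem for differential operators \cite{FGL} and for regular singular embedding problems \cite{BW}.

These results concern equations with coefficients in $K(x)$. They do not apply to
\begin{equation}\label{eq:example}
\de^2(y)=\big(\beta+J_\alpha(x)+x^\gamma e^{e^x}\big)y,
\end{equation}
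where $J_\alpha$ is a Bessel function and $\alpha,\beta,\gamma$ are parameters. Our goal is to prove the specialization theorem over transcendental coefficient fields like this one.

To describe the fields, let $F$ be a differential field with constants $K$ that is finitely generated as a field over $K$. We call a divisorial valuation ring $O$ of $F/K$ a \emph{transversal divisor} if it has a uniformizer $v$ with $\de(v)\neq0$ such that $\de(v)^{-1}\de$ preserves $O$. If $\F$ is the residue field, Taylor expansion with respect to this derivation embeds $F$ into $\F((z))$, with $v\mapsto z$. The Galois group of an equation over $\overline{\F}((z))$ is its \emph{local Galois group} at $O$. Every place of a one-variable function field is transversal. So is every prime divisor of a finitely generated $\de$-simple $K$-algebra with field of fractions $F$.

\begin{defi}\label{defi:admissible}
A Picard-Vessiot extension $E/F$ with group $G$ is \emph{torically ramified} if, for every simple adjoint quotient $H$ of $G^\circ$, the corresponding $H$-extension of $E^{G^\circ}$ has a local Galois group that contains a nontrivial torus.

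A differential field $F\supseteq K$ is \emph{admissible} if it is contained in the top of a tower
$$K(x)=F_0\subseteq F_1\subseteq\dots\subseteq F_r$$
of Picard-Vessiot extensions in which $F_s/F_{s-1}$ is torically ramified for all $s\geq2$. It is \emph{strictly admissible} if $F_1/F_0$ can be taken torically ramified as well.
\end{defi}

The condition is empty when $G^\circ$ is solvable. Hence:
\begin{itemize}
\item every Liouvillian extension of $K(x)$ is strictly admissible;
\item every Liouvillian extension of an \emph{arbitrary} Picard-Vessiot extension of $K(x)$ is admissible.
\end{itemize}
Nonsolvable steps may also occur at any height. For instance, $\de^2(y)=gy$ is torically ramified if $g$ has a pole of order at least three along a prime divisor of a $\de$-simple algebra as above. The coefficient field of (\ref{eq:example}) is strictly admissible, because of the exponential torus of Bessel's equation at infinity.

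Our main result concerns the algebraic relations among all the functions involved. For $c\in\X(k)$, a superscript $c$ denotes base change via $c\colon\B\to k$.

\begin{theoremA}
Let $\R$ be a finitely generated $\B$-algebra with a $\B$-linear derivation. Assume that $\R\otimes_\B K$ is $\de$-simple and embeds, as a differential $K$-algebra, into a Picard-Vessiot extension of an admissible field $F$. Then
$$\Sigma=\{c\in\X(k)\mid \R^c\text{ is $\de$-simple}\}$$
is Zariski dense in $\X(k)$. If $F$ is strictly admissible, $\Sigma$ contains an ad$\times$Jac-open subset.
\end{theoremA}

Now let $R=F[Y,\frac1{\det Y}]$ be a Picard-Vessiot ring for $\de(y)=Ay$, with group $G\leq\Gl_{n,K}$. Enlarge $\B$ inside $K$ so that these data are defined over $\B$. Outside a proper closed subset of $\X(k)$ we then have specializations $F^c$, $A^c$, $R^c$ and $G^c$ (see Section \ref{sec:proofs}).

\begin{theoremB}
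If $F$ is admissible, there is a Zariski dense set of $c\in\X(k)$ such that $F^c$ has constants $k$ and $R^c/F^c$ is a Picard-Vessiot ring for $\de(y)=A^cy$ with differential Galois group $G^c$. If $F$ is strictly admissible, this holds on an ad$\times$Jac-open subset.
\end{theoremB}

The theorem of Feng and Wibmer is the case $F=K(x)$. The following corollary is an analog, for admissible fields, of \cite[Theorem 1.1]{FGL} and \cite[Corollaries B1 and B2]{FW}.

\begin{corB}
Let $F$ be admissible. Each of the following properties passes from $\de(y)=Ay$ over $F$ to $\de(y)=A^cy$ over $F^c$ for a Zariski dense set of $c$: being irreducible, having no basis of Liouvillian solutions, having no basis of algebraic solutions. If $F$ is strictly admissible, this happens on an ad$\times$Jac-open subset.
\end{corB}

Some finiteness assumption on the coefficient field is necessary. After adjoining $x^a$ for all $a\in\Qbar$, the equation $\de(y)=\frac{\alpha}{x}y$ has generic group $\mathbb{G}_m$, but trivial group for every $\alpha\in\Qbar$. One would like to have Theorem A with no embedding hypothesis at all. We do not prove this, nor do we cover all Picard-Vessiot towers.

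\medskip

The proof works in an ultraproduct of specializations, in the spirit of \cite{vdDS}. We isolate a property of a coefficient field: submodules of specialized differential modules have bounded complexity. That this property implies the specialization theorem is shown by the two-step strategy of \cite{Hru} and \cite{FW}, with a proto-Galois group followed by a toric part. The main work is to carry the property up a tower. For primitives and exponentials we expand at zero and infinity, an idea that goes back to Singer's algorithms \cite{Sin}. For a semisimple group we must bound a dominant weight, and the flag variety has no invariant divisor at which to expand. Instead we compare local horizontal sections indexed by the Weyl group. They are formal in the torically ramified case. For an arbitrary first step, they are analytic along a closed loop.

Section \ref{sec:generic} sets up the ultraproducts and Section \ref{sec:topics} collects local lemmas. The induction is carried out in Section \ref{sec:spec}. Section \ref{sec:proofs} deduces the results above.

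\medskip

\noindent{\bf Notation and conventions:} The symbols $k,\B,\X,K$ keep their meaning throughout. Differential modules are finite dimensional, and $\dlog f=\de(f)/f$. Liouvillian extensions are finite towers of finite algebraic, primitive and exponential extensions without new constants. We use Picard-Vessiot theory as in \cite{vdPS}, and the following standard facts. A finitely generated $\de$-simple algebra over an algebraically closed constant field is a domain, and its field of fractions has no new constants. It stays $\de$-simple under localization and under extension of the constant field. A differential domain that is integral over a $\de$-simple subring is $\de$-simple.

\section{Generic specializations}\label{sec:generic}

\subsection{Definition and existence}

Let $\B'$ be a finitely generated $k$-subalgebra of $K$ and $\X'=\spec(\B')$. For a commutative group scheme $\cE$ over $\B'$ and a finitely generated subgroup $\Gamma\leq\cE(\B')$, let $W(\cE,\Gamma)$ be the set of $c\in\X'(k)$ at which specialization is injective on $\Gamma$. A \emph{basic set} is a set $W(\Ga,\Gamma)\cap W(\cE,\Gamma')$ with $\cE$ an abelian scheme. An \emph{ad$\times$Jac-open} subset of $\X(k)$ is the intersection of a set $W(\Ga,\Gamma)\subseteq\X(k)$ with the image of a set $W(\cE,\Gamma')\subseteq\X'(k)$, where $\B'\supseteq\B$ and the generic fibre of $\cE$ is a Jacobian.

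Both kinds of sets are Zariski dense \cite[Theorem 2.24]{FW}. If $\B'\supseteq\B$ and $\cE$ is generically a Jacobian, the image of a basic set in $\X(k)$ contains an ad$\times$Jac-open set \cite[Lemma 2.5]{FW}. The same then holds for every $\cE$. Indeed, by the Lefschetz theorem, an abelian variety over $K$ embeds into the Jacobian of a smooth complete intersection curve in its dual, and this embedding spreads out after enlarging $\B'$.

Let $k^*$ be an ultrapower of $k$ and $\iota\colon K\to k^*$ a $k$-embedding. The restriction of $\iota$ to any $\B'$ is represented by a family of points of $\X'(k)$. We write $c$ both for an index and for the corresponding point, and ``almost all $c$'' refers to the ultrafilter.

\begin{defi}
The embedding $\iota$ is a \emph{generic specialization} if, for every $\B'$, every basic subset of $\X'(k)$ contains almost all $c$.
\end{defi}

\begin{lemma}\label{lemma:compact}
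Generic specializations exist. If $\Sigma\subseteq\X(k)$ contains almost all $c$ for every generic specialization, then $\Sigma$ contains an ad$\times$Jac-open subset.
\end{lemma}
\begin{proof}
Consider the pairs $(\B',\U')$ with $\B'\supseteq\B$ and $\U'\subseteq\X'(k)$ basic. Write $(\B',\U')\leq(\B'',\U'')$ if $\B'\subseteq\B''$ and $\U''$ maps into $\U'$. This is a directed set. Choose a point of $\U'$ for each pair, and an ultrafilter containing all final segments. These choices define a generic specialization. If no $\U'$ maps into $\Sigma$, we can choose all the points with image outside $\Sigma$, contrary to the hypothesis.
\end{proof}

Suppose that $k$ is a countable subfield of $\C$. The set $\Theta$ of $k$-embeddings $K\to\C$ is closed in the countable product $\C^K$, so it is a Baire space. Its image in $\X'(\C)$ consists of the injective homomorphisms $\B'\to\C$ and is dense for the Euclidean topology. If $\Omega\subseteq\X'(\C)$ is open and dense, so is its preimage in $\spec(\B'')(\C)$ for every $\B''\supseteq\B'$, by generic smoothness. Hence the preimage of $\Omega$ in $\Theta$ is open and dense. We say that $\iota$ \emph{converges} to $\tau\in\Theta$ if $b^c$ tends to $\tau(b)$ along the ultrafilter for all $b\in K$.

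\begin{lemma}\label{lemma:converge}
For every $\tau\in\Theta$ there is a generic specialization converging to $\tau$.
\end{lemma}
\begin{proof}
It suffices to show that, for $\B'\supseteq\B$, a basic set $\U'$ meets every nonempty Euclidean open $\Omega\subseteq\X'(\C)$. We can then repeat the previous construction with triples $(\B',\U',\Omega)$, where $\Omega$ is a neighborhood of $\tau|_{\B'}$.

Let $k[t_1,\dots,t_\ell]\subseteq\B'$ be a Noether normalization. The image of $\Omega$ in $\C^\ell$ contains a nonempty open set $\Omega_0$. Let $\iota$ be generic. Then $\iota\sigma$ is generic for every $\sigma\in\operatorname{Aut}(K/k)$. The points $t^c$ have a limit in $\mathbb{P}^1(\C)^\ell$, and all orbits of $\operatorname{PGL}_2(k)^\ell$ on this space are dense. Composing $\iota$ with an automorphism that acts on the $t_i$ by M\"obius transformations, we may thus assume that $t^c\in\Omega_0$ for almost all $c$.

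Choose $c'\in\Omega$ above $t^c$; it is a $k$-point. The $c'$ define a homomorphism $\B'\to k^*$ that agrees with $\iota$ on $k[t]$. It is injective because $\B'$ is integral over $k[t]$, so it extends to an embedding $\iota'\colon K\to k^*$. As $\iota'(K)=\iota(K)$, we have $\iota'=\iota\sigma$ for some $\sigma$. So $\iota'$ is generic, and almost all $c'$ lie in $\U'\cap\Omega$.
\end{proof}

\subsection{Function fields under specialization}

Fix a generic specialization and regard $K$ as a subfield of $k^*$. A finitely generated $K$-algebra $S$ has the form $\cS\otimes_{\B'}K$, where $\cS$ is a finitely generated $\B'$-algebra that is free as a module. Set $S^c=\cS^c$. Any two choices of $\cS$ give the same result for almost all $c$. If $S$ is a domain, so are almost all $S^c$.

A \emph{model} of a finitely generated field extension $F/K$ is a finitely generated $K$-subalgebra $S$ with field of fractions $F$. If $F$ carries a $K$-derivation, we require that $S$ be stable under it, which can be achieved by inverting one element. Let $F^c$ be the field of fractions of $S^c$, and let $F^*$ be the ultraproduct of the $F^c$. We use two facts.
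\begin{enumerate}
\item[(G1)] For $F\subseteq F'$, the map $F'\otimes_FF^*\to F'^*$ is injective. It is bijective if $F'/F$ is finite. In particular, $F$ is algebraically closed in $F^*$.
\item[(G2)] A finitely generated subgroup of $(F,+)$ injects into $F^c$ for almost all $c$. In particular, $K\cap\Z^*=\Z$, where $\Z^*\subseteq k^*$ is the ultrapower of $\Z$.
\end{enumerate}
The first follows from generic freeness, applied to models of $F$ and $F'$. For the second, write the generators in a $\B'$-basis of a suitable $\cS$ and use $W(\Ga,\Gamma)$, with $\Gamma$ generated by their coordinates.

By (G1), $F\otimes_Kk^*$ embeds into $F^*$. We denote its field of fractions by $F^\flat$. Thus
$$F\subseteq F^\flat\subseteq F^*.$$
Informally, $F^\flat$ consists of the families of rational functions of bounded degree.

\section{Some topics in differential algebra}\label{sec:topics}

\subsection{Polar parts and lattices}

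The first lemma is a form of the classical Newton polygon argument.

\begin{lemma}\label{lemma:polar}
Let $E\subseteq E'$ be differential fields and $O'\supseteq\mathbb{Q}$ a $\de$-stable valuation ring of $E'$. Assume that $O=O'\cap E$ is a discrete valuation ring whose uniformizer $v$ generates the maximal ideal of $O'$, and that $O/vO$ is algebraically closed in $O'/vO'$. Let $A\in E^{n\times n}$, $\kappa\in E'$ and $y\in O'^n$ with $\de(y)=(A+\kappa)y$. If some entry of $y$ is a unit, then $\kappa\in E+O'$.
\end{lemma}
\begin{proof}
Say $y_1$ is a unit, and set $\eta=\dlog y_1-\kappa=(Ay)_1/y_1$. Then $\eta\in v^{-m}O'$ for some integer $m\geq0$, and we must show that $\eta\in E+O'$. Define row vectors $r_0=(1,0,\dots,0)$ and $r_{j+1}=\de(r_j)+r_jA$. By induction $r_jy=P_jy_1$, where $P_j=(\de+\eta)^j(1)$. So there is a relation $\sum a_jP_j=0$ with $a_j\in E$ not all zero.

Suppose that $m\geq1$. Let $\eta_0$ and $e$ be the residues of $v^m\eta$ and $\de(v)$. Then $v^{jm}P_j\in O'$. Its residue is $\eta_0^j$ if $m\geq2$, and $\eta_0(\eta_0-e)\cdots(\eta_0-(j-1)e)$ if $m=1$. The terms for which $a_jv^{-jm}$ has least valuation therefore give a nonzero polynomial equation for $\eta_0$ over $O/vO$. Hence $\eta_0\in O/vO$, and $\eta-b\in v^{1-m}O'$ for some $b\in E$. The element $\eta-b$ satisfies a relation of the same type, so we conclude by induction on $m$.
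\end{proof}

\begin{lemma}\label{lemma:lattice}
Let $F$ be a differential field. Extend $\de$ continuously to $F((z))$ with $\de(z)\in zF[[z]]$, and let $\nabla=\de-A$ with $A\in F((z))^{n\times n}$. There is a $\nabla$-stable $F[[z]]$-submodule $\Lambda\subseteq F[[z]]^n$ with the following property. If $F'/F$ is a differential field extension and $w\in F'[[z]]^n$ satisfies $\nabla w\in F'[[z]]w$, then $w\in\Lambda\otimes_{F[[z]]}F'[[z]]$.
\end{lemma}
\begin{proof}
Let $\Lambda_0=F[[z]]^n$, and let $\Lambda_{j+1}$ be the kernel of the $F[[z]]$-linear map $\Lambda_j\to F((z))^n/\Lambda_j$ induced by $\nabla$. Then $\Lambda=\bigcap\Lambda_j$ is $\nabla$-stable. The formation of $\Lambda_j$ commutes with the flat extension $F[[z]]\to F'[[z]]$, so $w\in\Lambda_j\otimes F'[[z]]$ for all $j$. By Chevalley's lemma on complete local rings, for each $N$ we have $\Lambda_j\subseteq\Lambda+z^N\Lambda_0$ for large $j$. Since $\Lambda\otimes F'[[z]]$ is $z$-adically closed, it contains $w$.
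\end{proof}

\subsection{Semisimple groups}\label{subsec:semisimple}

Let $G=\prod G_j$ be a simply connected semisimple group over $k$, with almost simple factors $G_j$. Fix a Borel subgroup $B=TU$, with maximal torus $T=\prod T_j$ and unipotent radical $U$. Let $W=\prod W_j$ be the Weyl group. Choose representatives $n_w$, with $n_w\in G_j$ for $w\in W_j$. The character group is $X(T)=\bigoplus X(T_j)$.

\begin{lemma}\label{lemma:weyl}
Let $\varphi$ be a homomorphism from $X(T_j)$ to an abelian group, with infinite image. Then $\lambda\in X(T_j)$ is determined by the elements $\varphi(\lambda-w\lambda)$, $w\in W_j$. If $\xi\neq0$ is a linear form on $X(T_j)\otimes\mathbb{R}$, then $\lambda\mapsto\max_{w\in W_j}|\xi(\lambda-w\lambda)|$ is a norm.
\end{lemma}
\begin{proof}
For $\lambda\neq0$, the $\lambda-w\lambda$ span a nonzero $W_j$-stable subspace of the irreducible representation $X(T_j)\otimes\mathbb{R}$, hence all of it. For integral $\lambda$, they thus generate a subgroup of finite index in $X(T_j)$.
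\end{proof}

\begin{lemma}\label{lemma:formal}
Let $\overline{\F}\supseteq k$ be algebraically closed. Let $\de=h\frac{d}{dz}$ with $h\in\overline{\F}((z))^\times$, and let $A_0\in\Lie(G)\otimes\overline{\F}((z))$. After replacing $z$ by a root of $z$ and adjusting $h$, there are $D\in\Lie(T)\otimes z^{-1}\overline{\F}[z^{-1}]$ and, for every $w\in W$, elements $g_w\in G(\overline{\F}((z)))$ and $N_w\in\Lie(U)\otimes\overline{\F}$ with
\begin{equation}\label{eq:gauge}
\de(g_w)=A_0g_w-hg_w(w^{-1}D+z^{-1}N_w).
\end{equation}
For $\chi\in X(T_j)$, let $\varphi_j(\chi)$ be the class of $\chi(D)$ modulo $\Z z^{-1}$. If $\varphi_j$ has finite image, then the $G_j$-component of $\de(Y)=A_0Y$ is regular singular, and its Galois group contains no nontrivial torus.
\end{lemma}
\begin{proof}
By formal reduction theory (\cite{BV}, see also \cite{FH}), after ramification there is a $g$ with $\de(g)=A_0g-hg(D+z^{-1}N)$. Here $D$ is as stated, and $N$ is a constant nilpotent element commuting with the coefficients of $D$. The connected centralizer $H$ of these coefficients is reductive and contains $T$, and $H\cap n_wBn_w^{-1}$ is a Borel subgroup of $H$. Choose $l_w\in H(\overline{\F})$ such that $l_w^{-1}Nl_w$ lies in its Lie algebra. Then $g_w=gl_wn_w$ satisfies (\ref{eq:gauge}).

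If $\varphi_j$ has finite image, the $j$-th component of $D$ is $\xi z^{-1}$ for a rational cocharacter $\xi$. The reduced equation in $G_j$ then has the solution $z^\xi z^{N'}$, where $N'$ is the $j$-th component of $N$. This gives the last assertion.
\end{proof}

\section{Specializations}\label{sec:spec}

Throughout this section we assume that
\begin{itemize}
\item a generic specialization $K\subseteq k^*$ is given;
\item $F$, $E$ and $L$ denote differential fields with constants $K$, finitely generated as fields over $K$.
\end{itemize}

\subsection{Good fields}

\begin{defi}
The field $F$ is \emph{good} if it has the following two properties.
\begin{enumerate}
\item[{\rm(S)}] It has a model $S$ such that $S$ and almost all $S^c$ are $\de$-simple.
\item[{\rm(P)}] For every differential module $M$ over $F$, every one-dimensional submodule of $M\otimes_FF^*$ is defined over $F^\flat$.
\end{enumerate}
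\end{defi}

Property (S) implies that almost all $F^c$ have constants $k$. Property (P), applied to exterior powers, shows that \emph{all} submodules of $M\otimes F^*$ are defined over $F^\flat$. Applied to the line through $(y,1)$ in $(M\oplus F)\otimes F^*$, it shows that every horizontal $y\in M\otimes F^*$ lies in $M\otimes F^\flat$. The field $K$, with the zero derivation, is good.

\begin{lemma}\label{lemma:sub}
Let $E$ satisfy {\rm(S)} and let $R\subseteq E$ be a finitely generated $\de$-stable $K$-subalgebra. Then the field of fractions of $R$ satisfies {\rm(S)}. If $R$ is $\de$-simple, so are almost all $R^c$.
\end{lemma}
\begin{proof}
Localizing the model $S$ of $E$, we may assume that $R\subseteq S$. By generic freeness over a suitable $\B'$, there is a nonzero $g\in R$ such that $S_g$ is free over $R_g$, and $S_g^c$ is free over $R_g^c$ for almost all $c$. A nonzero $\de$-ideal of $R_g$ generates the unit ideal of $S_g$, so it is the unit ideal by faithful flatness. The same holds for $R_g^c$. This proves the first claim.

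If $R$ is $\de$-simple, then $1\in(g,\de(g),\dots,\de^m(g))$ for some $m$, and this identity specializes. The radical of a nonzero $\de$-ideal of the domain $R^c$ is a $\de$-ideal containing $g^c$. So it contains $1$.
\end{proof}

\begin{lemma}\label{lemma:finite}
Let $F'/F$ be finite. Then $F$ is good if and only if $F'$ is good.
\end{lemma}
\begin{proof}
Property (S) descends by Lemma \ref{lemma:sub}. It ascends because $F'$ has a model that is finite over a localization of a given model of $F$. Next, $F'^*=F'\otimes_FF^*$ and $F'^\flat=F'\otimes_FF^\flat$. So (P) ascends, by viewing a module over $F'$ as a module over $F$. It descends because $F'^\flat\cap F^*=F^\flat$.
\end{proof}

\begin{lemma}\label{lemma:type}
Let $F$ be good and $(M,\nabla)$ a differential module over $F$. If $\nabla y=\nu y$ with $0\neq y\in M\otimes F^*$ and $\nu\in F^*$, then $\nu\in F+\dlog (F^*)^\times$.
\end{lemma}
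\begin{proof}
A simple module over $F$ stays simple over $F^\flat$, since an irreducible representation of an algebraic group over $K$ stays irreducible over $k^*$. By (P) it stays simple over $F^*$. By the Jordan-H\"older theorem, $F^*y$ is therefore isomorphic to the base change of a composition factor of $M$.
\end{proof}

\subsection{Picard-Vessiot rings over good fields}

We first treat the toric part. For algebraic functions, compare \cite[Theorem 4.10]{FW}.

\begin{lemma}\label{lemma:log}
Let $F$ satisfy {\rm(S)} and let $\Gamma\leq(F,+)$ be finitely generated. For almost all $c$, every $a\in\Gamma$ with $a^c\in\dlog(F^c)^\times$ lies in $\dlog F^\times$.
\end{lemma}
\begin{proof}
Choose a smooth model $S\supseteq\Gamma$ as in (S). Let $V$ be a smooth projective compactification of $\spec(S)$, and $\Delta$ the group of divisors supported on the boundary. Spread out these data, so that $\Pic^0(V)$ extends to an abelian scheme. For almost all $c$, specialization identifies $\Delta$ with the corresponding group for $V^c$.

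We claim that, for almost all $c$, every $D\in\Delta$ with $D^c$ principal is principal. In a smooth projective family in characteristic zero, specialization is injective on N\'eron-Severi groups \cite[Prop.~3.6]{MP}. So the class of $D$ lies in the intersection of $\Pic^0(V)$ with the image of $\Delta$. This group is finitely generated, and the claim follows from the definition of a generic specialization.

Let $u_1,\dots,u_m$ generate $S^\times/K^\times$. By the claim, $u_1^c,\dots,u_m^c$ generate $(S^c)^\times/k^\times$ for almost all $c$. Suppose that $a^c=\dlog f$. Then $\{s\in S^c\mid sf\in S^c\}$ is a nonzero $\de$-ideal, so $f\in S^c$. Likewise $f^{-1}\in S^c$. Hence $(a-\sum e_i\dlog u_i)^c=0$ for some $e_i\in\Z$. Now apply (G2) to the group generated by $\Gamma$ and the $\dlog u_i$.
\end{proof}

For a linear algebraic group $H$, let $H^t$ be the intersection of the kernels of the characters of $H^\circ$. It is the subgroup generated by the unipotent elements. We use two known results.
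\begin{itemize}
\item There is a number $d(n)$ such that every closed $H\leq\Gl_{n,k}$ satisfies $\tilde H^t\leq H\leq\tilde H$ for some closed subgroup $\tilde H$ that is the zero set of polynomials of degree at most $d(n)$ in the matrix entries (\cite{Hru}, \cite[Cor.~4.1]{AMP}).
\item A basis of the character group of a connected linear algebraic group over $K$ specializes to a basis on a nonempty Zariski open set \cite[Prop.~3.5]{Feng}.
\end{itemize}

\begin{prop}\label{prop:PV}
Every Picard-Vessiot extension $E$ of a good field $F$ satisfies {\rm(S)}.
\end{prop}
\begin{proof}
By Lemmas \ref{lemma:sub} and \ref{lemma:finite}, we may replace $F$ by a finite extension and $E$ by the compositum. So we may assume that the Galois group $G\leq\Gl_{n,K}$ is connected and that its torsor is trivial. The Picard-Vessiot ring is then $F[G]$, with $\de(Y)=AY$ for the generic point $Y$ of $G$ and some $A\in\Lie(G)\otimes F$. It suffices to show that almost all $F^c[G^c]$ are $\de$-simple. Indeed, $S[G]$ is then a model as in (S), for any such model $S$ of $F$ containing the entries of $A$.

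Choose a maximal $\de$-ideal $\mathfrak m_c$ of $F^c[G^c]$. Let $Y_c$ be the image of $Y$ in the quotient, and $H_c\leq G^c$ the Galois group of the quotient. Choose $\tilde H_c$ as above. Let $\rho$ be the representation of $\Gl_n$ by right translation on the space $V$ of polynomials over $k$ of degree at most $d(n)$. The subspace $I_c\subseteq V$ of polynomials vanishing on $\tilde H_c$ has stabilizer $\tilde H_c$.

Consider the module $M=(F\otimes_k V,\de-d\rho(A))$. As $I_c$ is $H_c$-stable, $\rho(Y_c)I_c$ is the solution space of a submodule $N_c$ of $M^c$. By (P), the ultraproduct of the $N_c$ is defined over $F^\flat$. Now $F^\flat[G]$ is a Picard-Vessiot ring with group $G_{k^*}$. So every submodule of $M\otimes F^\flat$ has the form $F^\flat\otimes_{k^*} V'$ for a $G_{k^*}$-stable subspace $V'\subseteq V\otimes k^*$. Thus, for almost all $c$, we have $N_c=F^c\otimes V_c'$ with $V'_c$ stable under $G^c$. Comparing solution spaces gives $I_c=V_c'$. Hence $G^c\leq\tilde H_c$, and so $(G^c)^t\leq H_c$.

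Suppose that $H_c\neq G^c$ for almost all $c$. Since $G^c/(G^c)^t$ is a torus, some nontrivial character of $G^c$ is trivial on $H_c$. It is the specialization of a nontrivial character $\chi$ of $G$, which may depend on $c$. Then $\chi^c(Y_c)$ lies in $F^c$ and has logarithmic derivative $d\chi(A)^c$. The elements $d\chi(A)$ form a finitely generated group, so Lemma \ref{lemma:log} gives $d\chi(A)\in\dlog F^\times$. This forces $\chi(Y)\in F$, which is absurd. Therefore $H_c=G^c$ for almost all $c$. As $F^c[G^c]$ is a domain, comparing dimensions gives $\mathfrak m_c=0$.
\end{proof}

\subsection{Reduction to a bound on the degree}\label{subsec:degree}

Let $F$ be good. We consider two kinds of graded $F$-algebras $C=\bigoplus C_\lambda$:
\begin{itemize}
\item $C=F[X_0,X_1]$, graded by the degree;
\item $C=F[G]^U$ with $G$ as in Section \ref{subsec:semisimple}, where, for $\lambda\in X(T)$, the space $C_\lambda$ consists of the $f$ with $f(gb)=\lambda(b)f(g)$ for all $b\in B$.
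\end{itemize}
In both cases $C$ is factorial, its units lie in $C_0=F$, and each $C_\lambda$ is finite dimensional. The same holds for the algebra $C^c$ obtained by replacing $F$ with $F^c$. The fractions of degree zero form the function field $L$ of $\mathbb{P}^1_F$ or of $(G/B)_F$. Assume that $\de$ is extended to $C$ so as to preserve each $C_\lambda$, and that $L$ has constants $K$.

To verify (P) for $L$, let $A\in L^{n\times n}$ and let $\ell\subseteq (L^*)^n$ be a line stable under $\de-A$. Its $c$-th component is spanned, up to a homogeneous factor, by a vector
$$y_c\in(C^c_{\lambda_c})^n$$
whose entries have no common factor. We write $y$ for the family $(y_c)$.

\begin{lemma}\label{lemma:reduce}
After adding to $A$ a scalar from $L$, there is a $\nu=(\nu_c)\in F^*$ such that
\begin{equation}\label{eq:main}
\de(y_c)=(A^c+\nu_c)y_c
\end{equation}
for almost all $c$. If $\lambda_c$ is the same for almost all $c$, then $\ell$ is defined over $L^\flat$.
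\end{lemma}
\begin{proof}
We have $\de(y)=(A+\kappa)y$ with $\kappa\in L^*$. Choose a nonzero $q\in C_\mu$ with $qA\in C_\mu^{n\times n}$, and set $Q=q^{-1}C_\mu\subseteq L$. The entries of $q^c\kappa_cy_c$ lie in $C^c$, and those of $y_c$ are coprime. Therefore $\kappa\in Q\otimes_FF^*$.

Let $\pi$ be a prime factor of $q$. It stays prime for almost all $c$. Its valuation ring $O_\pi\subseteq L$ is $\de$-stable, and so is the ultraproduct $O_\pi^*\subseteq L^*$ of the specialized rings. The residue field of $O_\pi$ is algebraically closed in that of $O_\pi^*$, by (G1). Some entry of $y$, say $y_1$, is prime to $\pi$, and then $\dlog y_1\in O_\pi^*$. Lemma \ref{lemma:polar}, applied to $y/y_1$, shows that $\kappa\in L+O_\pi^*$.

The map $(L/O_\pi)\otimes_FF^*\to L^*/O_\pi^*$ is injective: filter by the order of the pole and apply (G1) to the residue field. Moreover, $Q/F$ embeds into $\bigoplus_{\pi\mid q}L/O_\pi$. So the class of $\kappa$ in $(Q/F)\otimes F^*$ lies in $Q/F$. Thus $\kappa\in Q+F^*$, which proves the first claim.

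Now let $\lambda_c=\lambda$ and $\nabla=\de-A$, with the modified $A$. Set $N_0=C_\lambda^n$. Let $N_{j+1}$ be the kernel of the $F$-linear map $N_j\to(q^{-1}C_{\lambda+\mu})^n/N_j$ induced by $\nabla$. The $N_j$ stabilize at a differential module $N$ over $F$. From $\nabla y=\nu y$ we get $y\in N_j\otimes F^*$ for all $j$. So $y$ spans a submodule of $N\otimes F^*$, which is defined over $F^\flat$ because $F$ is good.
\end{proof}

\subsection{Primitives and exponentials}

\begin{prop}\label{prop:liouville}
Let $F$ be good and let $L=F(\theta)$ have constants $K$, with $\theta$ transcendental over $F$. If $\de(\theta)=a\theta$ or $\de(\theta)=a$ for some $a\in F$, then $L$ is good. In particular, $K(x)$ is good.
\end{prop}
\begin{proof}
Property (S) follows from Proposition \ref{prop:PV}. For (P), use Section \ref{subsec:degree} with $\theta=X_1/X_0$ and $\de(X_0)=0$. View $y_c$ as a vector of polynomials in $\theta$ of degree $d_c=\lambda_c$. By Lemma \ref{lemma:reduce}, we have to show that $d=(d_c)\in\Z^*$ lies in $\Z$.

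Put $z=\theta^{-1}$ and $\nabla=\de-A$. Taking ultraproducts coefficientwise, the $y_c$ and the $z^{d_c}y_c$ give nonzero vectors $u\in F^*[[\theta]]^n$ and $w\in F^*[[z]]^n$ with
$$\nabla u=\nu u,\qquad\nabla w=(\nu+d\cdot\dlog z)w.$$
Let $\Lambda\subseteq F[[z]]^n$ be as in Lemma \ref{lemma:lattice}. Divide $w$ by the largest possible power $z^e$ within $\Lambda\otimes F^*[[z]]$, and apply Lemma \ref{lemma:type} to the module $\Lambda/z\Lambda$. Since $e\in\Z$, we obtain
\begin{equation}\label{eq:leading}
\nu+d\cdot(\dlog z)|_{z=0}\in F+\dlog(F^*)^\times.
\end{equation}

\emph{The case $\de(\theta)=a\theta$.} Here (\ref{eq:leading}) reads $\nu-da\in F+\dlog(F^*)^\times$. The same argument for $u$ gives $\nu\in F+\dlog(F^*)^\times$. So $da-b\in\dlog(F^*)^\times$ for some $b\in F$. By Lemma \ref{lemma:log}, $d_ca-b\in\dlog F^\times$ for almost all $c$. At most one integer $d_c$ has this property, because $ma=\dlog f$ with $m\neq0$ would make $\theta^m/f$ a new constant.

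\emph{The case $\de(\theta)=a$.} Here $\dlog z=-az$. By (\ref{eq:leading}), after rescaling $y$ and adding a scalar from $F$ to $A$, we may assume that $\nu=0$. Then $\nabla w=-dazw$.

We first show that $w\in F^\flat[[z]]^n$. Let $\theta'$ be a new variable with $\de(\theta')=a$. The polynomials in $\theta'$ of degree less than $N$ form a differential module $P_N$ over $F$. We have $\dlog(1-\theta'z)=-az$. So $(1-\theta'z)^{-d}w$, defined by the binomial series with $d\in k^*$, gives a horizontal element of
$$(\Lambda/z^N\Lambda)\otimes_FP_N\otimes_FF^*.$$
By (P) for $F$, this element is defined over $F^\flat$. Its coefficient of $\theta'^0$ is the class of $w$. As $N$ is arbitrary, $w\in F^\flat[[z]]^n$.

Suppose that $d\notin K$. Then $d$ is transcendental over $K$. So for $m=1,\dots,n+1$ there is an automorphism $\sigma_m$ of $k^*/K$ with $\sigma_m(d)=md$. It induces a differential automorphism of $F^\flat((z))$ over $F((z))$. The vectors $\sigma_m(w)$ span $n+1$ one-dimensional submodules of $(F^\flat((z))^n,\nabla)$. By the Jordan-H\"older theorem, two of them are isomorphic. Hence $mdaz=\dlog f$ for an integer $m\neq0$ and some $f=f_0z^e(1+f_1z+\cdots)\in F^\flat((z))$. Comparing coefficients of $z$ gives $(md+e)a=\de(f_1)$, where $md+e\neq0$. Then $\theta-f_1/(md+e)$ is a constant of $L^\flat=F^\flat(\theta)$ outside $k^*$, contradicting (S). Therefore $d\in K\cap\Z^*=\Z$.
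\end{proof}

\subsection{Flag varieties}\label{subsec:flag}

Throughout Section \ref{subsec:flag} we assume that
\begin{itemize}
\item $F$ is good and $G=\prod G_j$ is as in Section \ref{subsec:semisimple};
\item $F[G]$ is $\de$-simple, where $\de(Y)=A_0Y$ with $A_0\in\Lie(G)\otimes F$;
\item $C=F[G]^U$ and $L=F(G/B)$.
\end{itemize}
By Proposition \ref{prop:PV} and Lemma \ref{lemma:sub}, almost all $F^c[G]$ are $\de$-simple and $L$ satisfies (S).

We call the factor $G_j$ \emph{bounded} if, for every $A\in L^{n\times n}$ and every family of nonzero $y_c\in(C_{\lambda_c}^c)^n$ satisfying (\ref{eq:main}) with $\nu_c\in F^c$, the component of $\lambda_c$ in $X(T_j)$ is the same for almost all $c$. If all factors are bounded, then $L$ is good by Lemma \ref{lemma:reduce}.

\begin{lemma}\label{lemma:toric}
Suppose that, at some transversal divisor of $F$, the homomorphism $\varphi_j$ of Lemma \ref{lemma:formal} has infinite image. Then $G_j$ is bounded.
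\end{lemma}
\begin{proof}
Let $O$ be the divisor and $\F$ its residue field. We freely replace $\F$ by a finite extension and $z$ by a root. Write $\de=h\partial$ on $\F((z))$, with $\partial=\frac d{dz}$.

\emph{Step 1: Specializing series.} Call a series in $\F((z))$ \emph{specializable} if $\F$ has a model $\cS\otimes_{\B'}K$ such that, for almost all $c$, all its coefficients lie in the localization of $\cS$ at the kernel of $\cS\to\cS^c$. These series form a $\partial$-stable field $\D$. It embeds into the ultraproduct of the $\F^c((z))$, preserving orders.

Every element of $O$ lies in a finitely generated $\B'$-subalgebra of $O$ that is stable under $\de(v)^{-1}\de$, for some $\B'$. So its Taylor series is specializable. Thus $F\subseteq\D$ and $h\in\D$. For a model $S$ of $F$ as in (S), the induced differential homomorphisms $S^c\to\F^c((z))$ are injective. Hence $F^c\subseteq\F^c((z))$.

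Next, let $f=\sum f_mz^m\in\overline{\F}((z))$ satisfy a nonzero linear differential equation over $\D$. Write it as $\sum a_l(z\partial)^lf=0$, with $a_l\in\D\cap\F[[z]]$ not all vanishing at $0$, and put $p(m)=\sum a_l(0)m^l$. Then $p(m)f_m$ is a polynomial over $\Z$ in the coefficients of the $a_l$ and the earlier coefficients of $f$. Only finitely many $p(m)$ vanish, and all of them lie in the group generated by the $a_l(0)$. By (G2), for almost all $c$ no nonzero $p(m)$ specializes to zero. So $f$ is specializable after a finite extension of $\F$. By (\ref{eq:gauge}) we may thus assume that $g_w\in G(\D)$ for all $w$. Then (\ref{eq:gauge}) specializes for almost all $c$.

\emph{Step 2: Evaluating at $g_w$.} For $f\in C_\lambda$, equation (\ref{eq:gauge}) gives
$$\de(f(g_w))=(\de f)(g_w)-h\cdot(w\lambda)(D)\,f(g_w).$$
So the homogeneous $f$ with $f(g_w)=0$ generate a proper $\de$-ideal of $F[G]$, and must be zero. The same holds for $F^c[G]$. Hence $A(g_w)\in\D^{n\times n}$ is defined, and $u_c=y_c(g_w^c)$ is a nonzero solution of
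$$\partial(u_c)=\Big(\big(h^{-1}A(g_w)\big)^c+(h^c)^{-1}\nu_c-(w\lambda_c)(D^c)\Big)u_c.$$
Multiply $u_c$ by a power of $z$ so that it lies in $\F^c[[z]]^n$ and has a unit entry. Apply Lemma \ref{lemma:polar} to the derivation $\partial$, the field $\D$ and the ultraproduct of the $\F^c[[z]]$. The condition on residue fields holds by (G1). We obtain $p_w\in\D$ such that, for almost all $c$,
$$(h^c)^{-1}\nu_c-(w\lambda_c)(D^c)\in p_w^c+\Z z^{-1}+\F^c[[z]].$$
Subtracting the relation for $w=1$ eliminates $\nu_c$. If $P_w$ is the polar part of $p_w-p_1$, we get
$$\big((\lambda_c-w\lambda_c)(D)-P_w\big)^c\in\Z z^{-1}.$$
The coefficients of all the $\chi(D)$ and $P_w$, together with $1$, generate a finitely generated subgroup of $\F$. By (G2), $(\lambda_c-w\lambda_c)(D)-P_w\in\Z z^{-1}$ for almost all $c$. So, for $w\in W_j$, the value $\varphi_j(\lambda_c-w\lambda_c)$ is the same for almost all $c$. Lemma \ref{lemma:weyl} finishes the proof.
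\end{proof}

Over a curve, the remaining factors can be treated with monodromy. In the next lemma the generic specialization is allowed to vary. A finite extension of $K(x)$ is good for all of them.

\begin{lemma}\label{lemma:monodromy}
Let $k\subseteq\C$ be countable and $F/K(x)$ finite. Assume that the $G_j$-component of $\de(Y)=A_0Y$ is regular singular at all places of $F$. Then there is a residual subset of $\Theta$ such that $G_j$ is bounded for every generic specialization converging to a point of this subset.
\end{lemma}
\begin{proof}
Fix $A\in L^{n\times n}$, with homogeneous denominator $q$. Choose $\B'$ with $\X'$ smooth, and a family $\mathcal{Z}\to\X'$ of irreducible affine curves with geometric generic function field $F$. We may assume that $\mathcal Z$ is \'etale over $\mathbb{A}^1\times\X'$ via $x$, and that the coefficients of $A_0$, $q$ and $qA$ are regular on $\mathcal Z$. We prove the following statement.
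\begin{itemize}
\item[$(\ast)$] Every nonempty open $\Omega\subseteq\X'(\C)$ contains a nonempty open $\Omega'$ for which there is a finite set $\Xi\subseteq X(T_j)$ with this property: if $c\in\Omega'\cap\X'(k)$, if $F^c[G]$ is $\de$-simple and if $0\neq y_c\in(C_\lambda^c)^n$ satisfies (\ref{eq:main}), then the $j$-th component of $\lambda$ lies in $\Xi$.
\end{itemize}
This suffices. The union of the $\Omega'$ is open and dense, hence so is its preimage in $\Theta$, and there are only countably many $A$. To prove $(\ast)$ we shrink $\Omega$ repeatedly, always keeping it connected.

\emph{Step 1: Choice of a loop.} Let $t_0\in\Omega$ be injective on $\B'$. At $t_0$, the $G_j$-component of the equation has Galois group $G_j$ and is regular singular. By Schlesinger's theorem its monodromy group is Zariski dense. By Selberg's lemma this group has a torsion-free subgroup of finite index, which is still dense. So there is a loop $\gamma$ in $\mathcal Z_{t_0}$ whose monodromy has a regular semisimple $j$-th component of infinite order.

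Transport $\gamma$ to the nearby fibres, keeping its projection to the $x$-line fixed. Let $Y(x,t)\in G(\C)$ be a solution along $\gamma$, holomorphic in $t$, with monodromy $Y\mapsto Ym(t)$. For $t$ near $t_0$, the element $m(t)$ is conjugate to an element of $B$ whose $j$-th component lies in $T_j$. By generic smoothness, a holomorphic map from a ball into the image of a morphism of varieties lifts holomorphically on some nonempty open subset. After shrinking $\Omega$ and changing $Y$, we may therefore assume that $m(t)\in B$ and that its $j$-th component $m_j(t)$ lies in $T_j$.

If $m_j(t)$ lies in the maximal compact subgroup of $T_j$ for all $t\in\Omega$, then it is constant. By analytic continuation its eigenvalues, in a faithful representation, are those of the monodromy at $t_0$. Shrinking $\Omega$ again, we are thus in one of two cases:
\begin{enumerate}
\item[(a)] $m_j$ is constant, of infinite order, and lies in the compact subgroup;
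\item[(b)] the linear forms $\xi_t\colon\chi\mapsto\log|\chi(m_j(t))|$, $t\in\Omega$, lie in a compact set not containing $0$.
\end{enumerate}

\emph{Step 2: Comparison of sections.} Let $w\in W_j$. Since $n_w^{-1}m(t)n_w\in B$, continuation around $\gamma$ multiplies $f(Yn_w)$ by $\lambda(n_w^{-1}m(t)n_w)$ whenever $f$ is homogeneous of weight $\lambda$. Choose $t_1\in\Omega$ injective on $\B'$. As $F[G]$ is $\de$-simple, $q(Y(x,t_1)n_w)$ does not vanish identically. Move $\gamma$ slightly and shrink $\Omega$ around $t_1$, so that no $q(Y(x,t)n_w)$ has a zero on $\gamma$. The matrices $A(Y(x,t)n_w)$ are then holomorphic and single-valued along $\gamma$. Let $\Phi_w(t)\in\Gl_n(\C)$ be the monodromy of the corresponding linear system; it is holomorphic in $t$.

Let $c$ and $y_c$ be as in $(\ast)$. The vector $y_c(Y(x,c)n_w)$ is nonzero, because $F^c[G]$ is $\de$-simple. Multiplied by $\exp(-\int\nu_c\,dx)$, it solves the system with matrix $A(Y(x,c)n_w)$. Here we deform $\gamma$ slightly, in the same way for all $w$, to avoid the poles of $\nu_c$ and of the coefficients of $y_c$. Hence
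$$\exp\Big(-\oint_\gamma\nu_c\,dx\Big)\,\lambda(n_w^{-1}m(c)n_w)$$
is an eigenvalue of $\Phi_w(c)$. So $(\lambda-w\lambda)(m_j(c))$ is the ratio of an eigenvalue of $\Phi_1(c)$ and an eigenvalue of $\Phi_w(c)$.

\emph{Step 3: Finiteness.} After shrinking $\Omega$, these ratios are given by finitely many holomorphic functions, bounded away from $0$ and $\infty$. We may also assume that each of them is either constant or nowhere of absolute value one. In case (a), $(\lambda-w\lambda)(m_j)$ has absolute value one, so it is one of the finitely many constants. In case (b), $|\xi_c(\lambda-w\lambda)|$ is bounded. In both cases Lemma \ref{lemma:weyl} leaves finitely many possibilities for the $j$-th component of $\lambda$.
\end{proof}

\subsection{Climbing the tower}

\begin{theo}\label{theo:step}
\mbox{}
\begin{enumerate}
\item[{\rm(i)}] A torically ramified Picard-Vessiot extension of a good field is good.
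\item[{\rm(ii)}] Let $k\subseteq\C$ be countable and let $E/K(x)$ be any Picard-Vessiot extension. There is a residual subset of $\Theta$ such that $E$ is good for every generic specialization converging to a point of this subset.
\end{enumerate}
\end{theo}
\begin{proof}
Denote the extension by $E/F$. By Lemma \ref{lemma:finite} we may replace $F$ by a finite extension and $E$ by the compositum. This preserves toric ramification: transversal divisors extend to transversal divisors, and the identity components of local Galois groups do not change. So we may assume that the Picard-Vessiot ring is $F[H]$ with $H$ connected.

Let $G$ be the simply connected cover of the quotient of $H$ by its radical. It is defined over $k$. The equation induces an element $A_0\in\Lie(G)\otimes F$. The ring $F[G]$ is $\de$-simple, being a domain integral over a Picard-Vessiot ring. The field $L=F(G/B)$ is the fixed field in $E$ of a Borel subgroup of $H$. Hence $E/L$ is a tower of transcendental primitive and exponential extensions. By Proposition \ref{prop:liouville}, it suffices to show that $L$ is good, and so that every factor $G_j$ is bounded.

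In case (i), Lemma \ref{lemma:formal} shows that each $\varphi_j$ has infinite image at some transversal divisor, so Lemma \ref{lemma:toric} applies. In case (ii), a factor to which Lemma \ref{lemma:toric} does not apply is regular singular at all places, again by Lemma \ref{lemma:formal}. We intersect the residual sets that Lemma \ref{lemma:monodromy} provides for these factors.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem A]
Let $F\subseteq F_r$ be as in Definition \ref{defi:admissible}. A Picard-Vessiot extension of $F$ embeds into the Picard-Vessiot extension $E$ of $F_r$ for the same equation. So $\R\otimes_\B K\subseteq E$.

Consider a generic specialization for which $F_1$ is good. By Theorem \ref{theo:step}(i), $F_r$ is good. By Proposition \ref{prop:PV}, $E$ satisfies (S). By Lemma \ref{lemma:sub}, almost all $c$ lie in $\Sigma$.

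In the strictly admissible case, $F_1$ is good for every generic specialization, by Proposition \ref{prop:liouville} and Theorem \ref{theo:step}(i). Lemma \ref{lemma:compact} then shows that $\Sigma$ contains an ad$\times$Jac-open subset.

In the general case, assume first that $k$ is countable and embed it into $\C$. By Theorem \ref{theo:step}(ii), Baire's theorem and Lemma \ref{lemma:converge}, there is a generic specialization for which $F_1$ is good. Every nonempty Zariski open subset of $\X(k)$ contains almost all $c$, and therefore meets $\Sigma$.

Finally let $k$ be arbitrary. The algebras $\B$ and $\R$, the tower, the field $E$, the embedding and the finitely many transversal divisors involved are all given by finitely many data. So they descend to a countable algebraically closed subfield $k_0\subseteq k$ and a $k_0$-form $\X_0$ of $\X$. The hypotheses descend too, since differential Galois groups are compatible with extension of constants. We obtain a Zariski dense subset of $\X_0(k_0)$ with $\de$-simple fibres. It is dense in $\X(k)$, and the fibres stay $\de$-simple over $k$.
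\end{proof}

\begin{proof}[Proof of Theorem B]
If $S$ is a $\de$-simple model containing the entries of $A$, then $S[Y,\frac1{\det Y}]\subseteq R$ is $\de$-simple, since a nonzero $\de$-ideal contains a nonzero element of $S$. By induction, the top of a Picard-Vessiot tower over $K(x)$ has a $\de$-simple model. So does its subfield $F$, by the flatness argument of Lemma \ref{lemma:sub}.

Choose such a model $S$ of $F$ containing the entries of $A$. Spread out $S\subseteq S[Y,\frac1{\det Y}]$ to differential $\B$-algebras $\cS\subseteq\R$, and spread out $G$ as well. On a nonempty Zariski open subset of $\X(k)$, the map $\cS^c\to\R^c$ is an inclusion of domains. There $F^c$ is the field of fractions of $\cS^c$ and $R^c=\R^c\otimes_{\cS^c}F^c$. After shrinking the open subset, $\spec(R^c)\subseteq\Gl_{n,F^c}$ is a $G^c$-torsor under right multiplication.

Apply Theorem A to $\R$. If $c\in\Sigma$ lies in this open subset, then $R^c$ is $\de$-simple and its field of fractions has constants $k$. So $R^c/F^c$ is a Picard-Vessiot ring. Its Galois group is the stabilizer of $\spec(R^c)$ under right multiplication, which is $G^c$. Intersecting with a nonempty Zariski open set preserves both Zariski density and the property of containing an ad$\times$Jac-open set.
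\end{proof}

\begin{proof}[Proof of Corollary B1]
The three properties mean that $G$ acts irreducibly on $K^n$, that $G^\circ$ is not solvable, and that $\dim G>0$, respectively. Each passes to $G^c$ on a nonempty Zariski open set. For the first, $G(K)$ spans the full matrix algebra by Burnside's theorem, and a finite spanning set specializes. The second is \cite[Prop.~5.3]{FW}. The third holds because the fibre dimension is generically constant. Now apply Theorem B.
\end{proof}

\end{document}
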